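\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\bdy}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Almost global existence in Neumann waveguides]
{A short proof of almost global existence for quasilinear wave equations
in Neumann waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Metcalfe and Stewart that small
solutions of quadratic quasilinear wave equations in $\R^3\times\Omega$, with
Neumann boundary conditions, exist up to time $\exp(\kappa/\eps)$. No
eigenfunction expansion is made, and no decay estimate for solutions of wave or
Klein-Gordon equations is used. A single Sobolev inequality, valid for arbitrary
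functions on a time slab, takes their place. The proof also allows the
nonlinearity to contain derivatives along a base $\Omega$ of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the almost global existence theorem of Metcalfe
and Stewart \cite{MS} for quasilinear wave equations in Neumann waveguides.
Their argument expands the solution in eigenfunctions of the base and proves
decay separately for the zero mode and for the remaining modes. We show that the
energy estimate and one elementary Sobolev inequality are enough.

The setting is as follows. Let $\Omega\subset\R^d$ be a nonempty bounded domain
with smooth boundary and outer unit normal $\nu$. For
$(t,x,y)\in\R_+\times\R^3\times\Omega$, write $x_0=t$, $x_{3+i}=y_i$,
$\partial=\partial_{t,x,y}$ and $\Box=\partial_t^2-\Delta_x-\Delta_y$. Consider
\begin{equation}\label{main}
\begin{cases}
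\Box u=Q(\partial u,\partial^2u),\\
\partial_\nu u|_{y\in\bdy}=0,\\
u|_{t=0}=f,\quad \partial_tu|_{t=0}=g,
\end{cases}
\end{equation}
with
\begin{equation}\label{Q}
Q(\partial u,\partial^2u)=\sum_{0\le j,k,l\le 3+d}A^{jk}_l\,\partial_lu\,
\partial_j\partial_ku+R(\partial u).
\end{equation}
Here the $A^{jk}_l$ are real constants, normalized as usual by
$A^{jk}_l=A^{kj}_l$, and $R$ is a real quadratic form with constant
coefficients. Smoothness will always mean smoothness up to the boundary.

The data are to satisfy, for some fixed $B$,
\begin{equation}\label{data}
f=g=0\ \text{ for }|x|>B,\qquad
\|f\|_{H^N(\R^3\times\Omega)}+\|g\|_{H^{N-1}(\R^3\times\Omega)}\le\eps .
\end{equation}
For small $\eps$ the equation can be solved for $\partial_t^2u$ at $t=0$. It
then determines a formal power series solution $\sum_j\psi_j(x,y)t^j/j!$ with
$\psi_0=f$ and $\psi_1=g$. The compatibility conditions to infinite order say
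that $\partial_\nu\psi_j=0$ on $\R^3\times\bdy$ for every $j$.

The main theorem of \cite{MS} is the following.

\begin{theorem}\label{thm1}
Suppose that $Q$ contains no $y$-derivatives. There are $N$, $\kappa>0$ and
$\eps_0>0$, depending only on $Q$, $\Omega$ and $B$, with the following
property. If $0<\eps<\eps_0$, and $f,g$ are smooth and satisfy \eqref{data} and
the compatibility conditions to infinite order, then \eqref{main} has a unique
solution $u\in C^\infty([0,T_\eps)\times\R^3\times\bar\Omega)$, where
\[
T_\eps=\exp(\kappa/\eps).
\]
\end{theorem}

As is pointed out in \cite{MS}, the form of $T_\eps$ is optimal, because John's
blow-up examples \cite{J} are solutions that do not depend on $y$.

When $Q$ contains $y$-derivatives, energy estimates call for the nonlinear
Neumann condition of Metcalfe, Sogge and Stewart \cite{MSS}:
\begin{equation}\label{NC}
\sum_{j,k,l}A^{jk}_l\xi_l\eta_j\theta_k=0\quad\text{if }
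\theta=(0,0,0,0,\nu(y)),\ y\in\bdy,\ \ \xi\cdot\theta=\eta\cdot\theta=0 .
\end{equation}
We shall prove the following statement.

\begin{theorem}\label{thm2}
For every $d\ge1$, the conclusion of Theorem \ref{thm1} holds, with $N=4d+16$,
for all $Q$ of the form \eqref{Q} that satisfy \eqref{NC}.
\end{theorem}

This contains Theorem \ref{thm1}, where \eqref{NC} is automatic. The case $d=1$
is the second theorem of \cite{MS}. The case $d\ge2$ with $y$-derivatives is
not covered there.

Small data problems in waveguides $\R^n\times\Omega$ were studied by Lesky and
Racke \cite{LR} for $n\ge5$, and in \cite{MSS} for $n\ge3$. For the Neumann wave
equation with $n=3$, the latter paper treats certain semilinear terms. The
quasilinear result of \cite{MS} rests on a variant of the Klainerman-Sideris
estimates \cite{KS} for the zero mode, on H\"ormander's Klein-Gordon estimate
\cite{H} for the other modes, and on Weyl's law to sum them. Later work on
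products without boundary includes Ettinger \cite{E}, Huneau and Stingo
\cite{HS}, and Hou, Tao and Yin \cite{HTY}. The last of these proves almost
global existence on $\R^3\times\mathbb T$, again by separating the modes.

Our argument follows the scheme of Klainerman's proof \cite{K1} of the
John-Klainerman theorem \cite{JK}. All that this scheme needs from the decay
is that $\int^T\|\partial u\|_{L^\infty}\,dt$ be at most $\log T$ times a higher
order energy. The scaling vector field is not available in a waveguide, but
translations and boosts suffice for such a bound. The idea of applying Sobolev's
lemma along hyperboloids is due to Klainerman \cite{K2}. So is an inequality
without scaling that bounds a function at time $t$ by its norms up to time $2t$
\cite{K1}. Dong \cite[\S2.3]{D} combined that inequality with an iteration to
treat wave-Klein-Gordon systems in two dimensions. Proposition \ref{sob} below is
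a version of it that stays inside a given time slab. Its decay rate degenerates
near the final time, but the integral of that rate is still logarithmic. What we
add is this localization, and the observation that it replaces all the decay
estimates in Sections 2--4 of \cite{MS}. The use of elliptic regularity to
recover $y$-derivatives is taken from \cite{MSS,MS}.

Section 2 proves the Sobolev inequality, Section 3 the energy estimates, and
Section 4 the theorems. Apart from Sobolev's lemma, we quote two classical linear
results: the elliptic estimate \eqref{ell} and the existence statement in Lemma
\ref{ikawa}. No nonlinear local existence theorem is assumed.

\section{A Sobolev estimate for waveguides}

We may assume $B\ge1$, and we translate time so that the data are given at
$t=B$. Fix $T\ge B+1$ and let $S=[B,T]\times\R^3\times\bar\Omega$. Set
\[
L_i=t\partial_i+x_i\partial_t\quad(1\le i\le3),\qquad
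\{\Gamma\}=\{\partial_t,\partial_x,L_1,L_2,L_3\},\qquad
\{Z\}=\{\Gamma\}\cup\{\partial_y\}.
\]
By $Z^\alpha$ we mean a product of $|\alpha|$ of the fields $Z$, in any order,
and likewise for $\Gamma^\alpha$ and $L^\alpha$. We write $\|\cdot\|$ for the
norm of $L^2(\R^3\times\Omega)$, and
\[
\|h(t)\|_m=\sum_{|\alpha|\le m}\|Z^\alpha h(t)\|.
\]
Constants implied by $\lesssim$ may depend on $Q$, $\Omega$, $B$ and the number
of derivatives, but not on $T$ or $\eps$. Finally, let
\begin{equation}\label{rho}
\rho(t)=\tfrac12\min(t-B,\,T-t),\qquad\text{so that}\qquad
\int_B^T\frac{dt}{1+\rho(t)}\le4\log T .
\end{equation}

\begin{proposition}\label{sob}
If $h\in C^\infty(S)$ vanishes for $|x|\ge t$, then for $B\le t\le T$,
\[
\|h(t)\|_{L^\infty}\lesssim\frac1{1+\rho(t)}\,
\sup_{B\le\tau\le T}\|h(\tau)\|_{d+3}.
\]
\end{proposition}

\begin{proof}
If $\rho=\rho(t)\le1$, this is Sobolev's lemma on $\R^3\times\Omega$. Let
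$\rho>1$, and fix $(x,y)$ with $|x|<t$. We restrict $h$ to the hyperboloid
through $(t,x)$ by setting
\[
\phi(z)=\sqrt{t^2-|x|^2+|z|^2},\qquad H(z)=h(\phi(z),z,y),\qquad |z-x|\le\rho .
\]
Since $\phi(x)=t$ and $|\nabla\phi|\le1$, the values of $\phi$ on this ball lie
in $I=[t-\rho,t+\rho]\subset[B,T]$. In particular $\phi\ge\rho$. By the chain
rule,
\[
\partial_iH=\phi^{-1}L_ih,\qquad
\partial_j\partial_iH=\phi^{-2}L_jL_ih-z_j\phi^{-3}L_ih .
\]
As $|z|\le\phi$, Sobolev's lemma for a ball of radius $\rho$ in $\R^3$ gives
\begin{align*}
\rho^3|h(t,x,y)|^2
&\lesssim\sum_{|\alpha|\le2}\int_{|z-x|\le\rho}
 |\rho^{|\alpha|}\partial_z^\alpha H|^2\,dz\\
&\lesssim\sum_{|\alpha|\le2}\int_{|z-x|\le\rho}
 |(L^\alpha h)(\phi(z),z,y)|^2\,dz .
\end{align*}
For each $z$, apply Sobolev's lemma on $J\times\Omega$, where $J\subset I$ is a
unit interval containing $\phi(z)$. This bounds the last integrand by a constant
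times
\[
\sum_{|\beta|\le d+1}\int_I\int_\Omega
|(\partial_{t,y}^\beta L^\alpha h)(\tau,z,y')|^2\,dy'\,d\tau .
\]
Integrating in $z$, we obtain
\[
\rho^3|h(t,x,y)|^2\lesssim\int_I\|h(\tau)\|_{d+3}^2\,d\tau
\le2\rho\sup_{B\le\tau\le T}\|h(\tau)\|_{d+3}^2 .\qedhere
\]
\end{proof}

\section{Energy estimates}

Let $\X$ be the space of real $u\in C^\infty(S)$ that vanish for $|x|\ge t$ and
satisfy $\partial_\nu u=0$ for $y\in\bdy$. The fields $\Gamma$ preserve $\X$.
For $v\in\X$ put
\[
\gamma^{jk}=\sum_lA^{jk}_l\partial_lv,\qquad
P_v=\Box-\sum_{j,k}\gamma^{jk}\partial_j\partial_k ,
\]
so that the equation in \eqref{main} reads $P_uu=R(\partial u)$. Throughout this
section we assume \eqref{NC} and
\begin{equation}\label{small}
\sum_{j,k}|\gamma^{jk}|\le\tfrac12 .
\end{equation}

Condition \eqref{NC} has two consequences. First, taking $\xi=\partial v$ gives
\begin{equation}\label{flux}
\sum_{j,k}\gamma^{jk}\eta_j\theta_k=0\quad\text{if } y\in\bdy,\
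\theta=(0,0,0,0,\nu(y)),\ \eta\cdot\theta=0 .
\end{equation}
Second, the matrix $(\gamma^{jk})_{j,k\ge4}$ is a multiple of the identity. This
is trivial in the two cases treated in \cite{MS}. In general, let $\theta,\eta$
be orthogonal unit vectors in the $y$-directions. Both occur as normals of the
bounded domain $\Omega$. Hence the linear form
$\xi\mapsto\sum A^{jk}_l\xi_l\eta_j\theta_k$ vanishes on $\theta^\perp$ and, by
symmetry, on $\eta^\perp$. It is therefore zero, which proves the claim.
Together with \eqref{small}, this shows that every smooth $w$ satisfies
\begin{equation}\label{lap}
|\Delta_yw|\lesssim|\partial\,\partial_{t,x}w|+|P_vw| .
\end{equation}

\begin{lemma}\label{energy}
For $w\in\X$,
\[
\|\partial w(t)\|\lesssim\|\partial w(B)\|
+\int_B^t\Bigl(\|P_vw\|+\bigl\||\partial^2v|\,|\partial w|\bigr\|\Bigr)\,d\tau .
\]
\end{lemma}

\begin{proof}
Write $P_v=-\sum g^{jk}\partial_j\partial_k$ and
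$2e=-g^{00}(\partial_tw)^2+\sum_{j,k\ge1}g^{jk}\partial_jw\,\partial_kw$. By
\eqref{small}, $e$ is comparable to $|\partial w|^2$. We have
\begin{equation}\label{identity}
\partial_tw\,P_vw=\partial_te-\sum_{j\ge1,\,k\ge0}
\partial_j(g^{jk}\partial_kw\,\partial_tw)+O(|\partial^2v|\,|\partial w|^2).
\end{equation}
Integrate over $\R^3\times\Omega$. The boundary term vanishes, because
$\sum\theta_jg^{jk}\partial_kw=0$ by $\partial_\nu w=0$ and \eqref{flux}. The
Schwarz inequality and an integration in time finish the proof.
\end{proof}

We also need finite propagation speed, in the following form. Suppose that $w$
is smooth on $[B,T]\times\bar G$, where $G$ is the waveguide or another smooth
domain in $\R^{3+d}$. Suppose that $w$ satisfies the Neumann condition and that
its Cauchy data vanish for $|x|\ge B$. Then
\begin{equation}\label{speed}
\text{if $|\Box w|=O(|\partial w|)$ locally in $\{|x|\ge t\}$, then $w=0$ there.}
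\end{equation}
To see this, integrate \eqref{identity} with $v=0$ over $\{t\le|x|\le r-t\}$, for
any $r$. The flux through the two null sides has a favorable sign, so Gronwall's
inequality applies.

For the higher order estimate we use the standard elliptic bound
(see \cite[Chapter 5, \S7]{T}): if $h\in C^\infty(\bar\Omega)$,
$\partial_\nu h|_\bdy=0$ and $k\ge1$, then
\begin{equation}\label{ell}
\|\nabla_yh\|_{H^k(\Omega)}\lesssim\|\Delta_yh\|_{H^{k-1}(\Omega)} .
\end{equation}

\begin{proposition}\label{high}
Suppose that $u\in\X$ and $P_vu=R(\partial v)$. Let
\[
q_m(t)=\sum_{\substack{|\alpha|,|\beta|\le m\\|\alpha|+|\beta|\le m+1}}
\bigl\|\,|Z^\alpha\partial v|\,
\bigl(|Z^\beta\partial u|+|Z^\beta\partial v|\bigr)(t)\bigr\| .
\]
Then for every $m\ge1$,
\[
\|\partial u(t)\|_m\lesssim\|\partial u(B)\|_m+\int_B^tq_m(\tau)\,d\tau
+q_{m-1}(t).
\]
\end{proposition}

\begin{proof}
The fields $Z$ commute with $\Box$ and with $\partial_y$, and each
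$[Z,\partial_j]$ is a constant linear combination of the $\partial_k$. Thus
\[
P_vZ^\alpha u=Z^\alpha R(\partial v)+\sum_{j,k}
\bigl(Z^\alpha(\gamma^{jk}\partial_j\partial_ku)
-\gamma^{jk}\partial_j\partial_kZ^\alpha u\bigr).
\]
The terms with $|\alpha|+2$ derivatives on $u$ cancel. Leibniz' rule then gives
\begin{equation}\label{comm}
\|P_vZ^\alpha u\|\lesssim q_{|\alpha|}.
\end{equation}
For $0\le k\le m$ set
\[
E_k=\sum_{|\alpha|+|\beta|\le m,\ |\beta|\le k}
\|\partial\,\partial_y^\beta\Gamma^\alpha u(t)\| ,
\]
so that $E_m$ is comparable to $\|\partial u(t)\|_m$. Lemma \ref{energy}, applied
to $\Gamma^\alpha u\in\X$, and \eqref{comm} give
$E_0\lesssim\|\partial u(B)\|_m+\int_B^tq_m\,d\tau$. It remains to show that
$E_k\lesssim E_{k-1}+q_{m-1}(t)$ for $1\le k\le m$.

Consider a term of $E_k$ with $|\beta|=k$. If its outer derivative is one of
$\partial_{t,x}$, we count that derivative among the $\Gamma$'s, and the term is
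bounded by $E_{k-1}$. Otherwise we apply \eqref{ell} to
$\Gamma^\alpha u(t,x,\cdot)$ and integrate in $x$. By \eqref{lap} and
\eqref{comm}, the term is then
\[
\lesssim\sum_{|\mu|\le k-1}
\Bigl(\|\partial\,\partial_y^\mu\partial_{t,x}\Gamma^\alpha u\|
+\|P_v\partial_y^\mu\Gamma^\alpha u\|\Bigr)\lesssim E_{k-1}+q_{m-1}(t).\qedhere
\]
\end{proof}

\section{Almost global existence}

We now prove Theorem \ref{thm2}, and with it Theorem \ref{thm1}, by iteration.
The iterates are supplied by the following special case of the classical theory
of linear mixed problems, for which see Ikawa \cite{I1,I2}.

\begin{lemma}\label{ikawa}
Let $G$ be a bounded domain with smooth boundary, and let
\[
\mathcal L=\partial_t^2+2\sum b_i\partial_i\partial_t
-\sum a_{ij}\partial_i\partial_j
\]
have real coefficients in $C^\infty([B,T]\times\bar G)$. Assume that $(a_{ij})$
is symmetric and positive definite, and that $\sum b_i\nu_i=0$ on $\partial G$.
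If $F\in C^\infty([B,T]\times\bar G)$ vanishes to infinite order at $t=B$, then
the problem $\mathcal Lw=F$, $\sum a_{ij}\nu_i\partial_jw|_{\partial G}=0$ has a
solution $w\in C^\infty([B,T]\times\bar G)$ that vanishes to infinite order at
$t=B$.
\end{lemma}

Let
\[
n=2d+7,\qquad N=2n+2,\qquad T=B+T_\eps,\qquad
M_m(u)=\sup_{B\le t\le T}\|\partial u(t)\|_m .
\]
The constant $\kappa$ will be chosen small. We then take $\eps_0$ so small that
$\eps\log T\le2\kappa$.

\medskip\noindent{\em Step 1: The iterates.}
Each $\psi_j$ is a polynomial without constant term in the derivatives of $f$ of
order $\le j$ and of $g$ of order $\le j-1$, divided by a power of
$1-\sum_lA^{00}_l\partial_lu|_{t=B}$. So $\psi_j$ vanishes for $|x|\ge B$. Since
$H^{n+1}(\R^3\times\Omega)$ is an algebra,
$\|\psi_j\|_{H^{n+1}}\lesssim\eps$ for $j\le n+1$. As in Borel's lemma, fix
$\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and set
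\[
u_0=\sum_{j\ge0}\chi(\lambda_j(t-B))\,\frac{(t-B)^j}{j!}\,\psi_j .
\]
Here $\lambda_j=1$ for $j\le n+1$. For $j>n+1$ we take $\lambda_j\ge1$ so large
that the $j$th term has $C^{j-1}$ norm at most $2^{-j}\eps$. Then
$M_n(u_0)\lesssim\eps$, and by the compatibility conditions $u_0$ belongs to
\[
\X_0=\{u\in\X:\ \partial_t^ju|_{t=B}=\psi_j\text{ for all }j\}.
\]

Suppose that $v\in\X_0$ satisfies \eqref{small}. Then $F=R(\partial v)-P_vu_0$
vanishes for $|x|\ge t$, and it vanishes to infinite order at $t=B$. Close off
the waveguide to a bounded smooth domain $G$ that agrees with it for $|x|<2T$,
and extend $v$ and $F$ by zero. By \eqref{small} and \eqref{flux}, Lemma
\ref{ikawa} applies to $(1-\gamma^{00})^{-1}P_v$, and its boundary condition is
$\partial_\nu w=0$. This gives a solution of $P_vw=F$, which lies in $\X$ by
\eqref{speed}. Thus $u=u_0+w\in\X_0$ solves $P_vu=R(\partial v)$. We can
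therefore define $u_k\in\X_0$ by
\begin{equation}\label{iter}
P_{u_{k-1}}u_k=R(\partial u_{k-1}),\qquad k=1,2,\dots,
\end{equation}
as long as $u_{k-1}$ satisfies \eqref{small}.

\medskip\noindent{\em Step 2: The main bound.}
We apply Proposition \ref{high} with $u=u_k$, $v=u_{k-1}$ and $m=n$. In each
product in $q_n$, one factor carries at most $(n+1)/2=n-(d+3)$ vector fields.
Estimating that factor by Proposition \ref{sob}, we get
\[
q_{n-1}(t)\le q_n(t)\lesssim
\frac{M_n(u_{k-1})\bigl(M_n(u_k)+M_n(u_{k-1})\bigr)}{1+\rho(t)} .
\]
By \eqref{rho}, there is then a constant $C_1$ such that $M_n(u_0)\le C_1\eps$
and
\[
M_n(u_k)\le C_1\eps
+C_1(\log T)\,M_n(u_{k-1})\bigl(M_n(u_k)+M_n(u_{k-1})\bigr).
\]
Take $\kappa\le1/(16C_1^2)$. If $M_n(u_{k-1})\le2C_1\eps$, the right side is at
most $\frac32C_1\eps+\frac14M_n(u_k)$. Since $M_n(u_k)$ is finite, we conclude
that
\begin{equation}\label{bound}
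M_n(u_k)\le2C_1\eps .
\end{equation}
For small $\eps_0$, this bound implies \eqref{small} for $v=u_k$, by Sobolev's
lemma. By induction, all the $u_k$ exist and satisfy \eqref{bound}.

\medskip\noindent{\em Step 3: Higher derivatives.}
We show by induction that $\sup_kM_m(u_k)<\infty$ for every $m\ge n$. In this
step $C$ may depend on $m$, $T$ and the data, but not on $k$ or $K$. For $m>n$ we
have $\lfloor(m+1)/2\rfloor+d+3\le m-1$. By the inductive hypothesis and
Sobolev's lemma, one factor in each product in $q_m$ is thus uniformly bounded.
Hence
\[
q_{m-1}(t)\le C,\qquad
q_m(t)\le C\bigl(\|\partial u_k(t)\|_m+\|\partial u_{k-1}(t)\|_m\bigr).
\]
Also, $\|\partial u_k(B)\|_m$ does not depend on $k$. By Proposition \ref{high},
the function $Y_K(t)=\max_{0\le k\le K}\|\partial u_k(t)\|_m$ satisfies
$Y_K(t)\le C+C\int_B^tY_K\,d\tau$. Gronwall's inequality bounds $Y_K$ uniformly
in $K$.

\medskip\noindent{\em Step 4: Convergence.}
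For $k\ge1$, the difference $w_k=u_{k+1}-u_k$ has zero Cauchy data and solves
\[
P_{u_k}w_k=R(\partial u_k)-R(\partial u_{k-1})+(P_{u_{k-1}}-P_{u_k})u_k .
\]
Proposition \ref{sob} and \eqref{bound} give
$|\partial u_j|+|\partial^2u_j|\lesssim\eps/(1+\rho)$ for all $j$. So
$|P_{u_k}w_k|\lesssim\eps|\partial w_{k-1}|/(1+\rho)$, and Lemma \ref{energy}
yields
\[
M_0(w_k)\lesssim\kappa\bigl(M_0(w_k)+M_0(w_{k-1})\bigr).
\]
For small $\kappa$ it follows that $M_0(w_k)\le\frac12M_0(w_{k-1})$, so
$\partial u_k$ converges in $L^2$. The $u_k$ have the same data and are supported
in a fixed compact set, and by Step 3 they are bounded in every $C^m(S)$. By the
Arzel\`a-Ascoli theorem they converge in $C^\infty(S)$ to some $u\in\X_0$.
Passing to the limit in \eqref{iter} shows that $u$ solves \eqref{main}, with
time translated by $B$.

\medskip\noindent{\em Step 5: Uniqueness.}
Let $\tilde u$ be a smooth solution with the same data on $[B,T']$, where
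$T'<T$. Every term of $Q$ contains a first derivative as a factor, so
\eqref{speed} shows that $\tilde u=0$ for $|x|\ge t$. Then $w=\tilde u-u$ has
compact support and zero data, satisfies the Neumann condition, and solves
\[
P_uw=R(\partial\tilde u)-R(\partial u)+(P_u-P_{\tilde u})\tilde u
=O(|\partial w|).
\]
Lemma \ref{energy}, with $v=u$, and Gronwall's inequality give $w=0$. This proves
Theorems \ref{thm2} and \ref{thm1}.\qed

\end{document}
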